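\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ob}{\mathcal Ob}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\ext}{\mathcal Ext}
\newcommand{\shom}{\mathcal Hom}
\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\hn}{^{[n]}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
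\DeclareMathOperator{\re}{Re}

\title[Zero dimensional Donaldson--Thomas invariants]
{Zero dimensional Donaldson--Thomas invariants\\ via the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By localizing the virtual cycle at the zeros of a continuous bivector field, we
give a short proof of the formula of Maulik, Nekrasov, Okounkov and
Pandharipande for the virtual count of points on any compact complex threefold.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Donaldson--Thomas invariants \cite{DT,Th} are virtual counts of sheaves on a
threefold. The most basic of them count ideal sheaves of points. Their
generating series is the factor that has to be divided out before
Donaldson--Thomas theory can be compared with Gromov--Witten theory
\cite{MNOP1,MNOP2}.

Let $X$ be a compact complex manifold of dimension three, and let $X\hn$ be its
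Hilbert scheme (Douady space) of $n$ points. This space has a virtual cycle of
dimension zero. We put
\[
\DT_{X,0}(q)=\sum_{n\ge0}\deg[X\hn]\vir\,q^n,
\qquad M(q)=\prod_{k\ge1}(1-q^k)^{-k}.
\]
The following formula was conjectured for projective $X$, and established for
toric $X$, in \cite{MNOP1,MNOP2}. In the generality stated it is due to
J.~Li \cite{Li}.

\begin{theo}\label{main}
For every compact complex threefold $X$,
\[
\DT_{X,0}(q)=M(-q)^{\int_Xc_3(T_X\otimes K_X)}.
\]
\end{theo}

Several proofs are known. Li shows that the coefficients are universal
polynomials in the Chern numbers, and passes to the toric case by complex
cobordism. Levine and Pandharipande \cite{LP} reduce the projective case to the
toric case by double point cobordism and the degeneration formula. Behrend and
Fantechi \cite{BF2} treat Calabi--Yau threefolds using the microlocal theorem of
\cite{Be}. More recently, the formula for algebraic threefolds has been derived
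from the equivariant invariants of $\CC^3$ by Nesterov \cite{Ne}, through
wall-crossing to Fulton--MacPherson spaces, and by Behrend \cite{Be2}, through a
Hopf algebra of zero-cycles.

The proof given here needs no universality theorem, cobordism, degeneration or
wall-crossing, and it does not assume the toric case, the equivariant vertex
formula or the Calabi--Yau case. We regard the exponent as the number of zeros of
a section of a vector bundle, and show that each zero contributes one factor
$M(-q)^{\pm1}$. For a complex threefold $U$, write
\[
V=T_U\otimes K_U\cong\Omega^2_U .
\]
By a \emph{field} on $U$ we mean a continuous section of
$V^\vee\cong\Lambda^2T_U$ whose zero set is compact. The main step is the
following.

\begin{prop}\label{loc}
To every field $\theta$ on a complex threefold $U$ one can attach a series
$\DT(U,\theta)\in1+q\ZZ[[q]]$ with these properties.
\begin{enumerate}
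\item If $U$ is compact, then $\DT(U,\theta)=\DT_{U,0}(q)$.
\item If $j\colon U'\to U$ is a holomorphic open embedding whose image contains
the zeros of $\theta$, then $\DT(U',j^*\theta)=\DT(U,\theta)$.
\item $\DT(U_1\sqcup U_2,\theta_1\sqcup\theta_2)
=\DT(U_1,\theta_1)\,\DT(U_2,\theta_2)$.
\end{enumerate}
\end{prop}

Only one of these series has to be computed. On $\CC^3$, trivialize $V$ by
$\partial_x,\partial_y,\partial_z$ tensored with $dx\wedge dy\wedge dz$. Put
$(a_1,a_2,a_3)=(1,\sqrt2,-1-\sqrt2)$, and in the dual frame let
\[
\theta_+=(x,y,z),\qquad \theta_-=(a_1\bar x,\,a_2\bar y,\,a_3\bar z).
\]
The field $\theta_\pm$ has a single zero, of index $\pm1$.

\begin{prop}\label{model}
$\DT(\CC^3,\theta_-)=M(-q)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A_\pm=\DT(\CC^3,\theta_\pm)$. Take a smooth section $\theta$ of $V^\vee$
on $X$ that is transverse to the zero section, and say it has $k_\pm$ zeros of
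index $\pm1$. By the Poincar\'e--Hopf theorem,
\[
k_--k_+=-\int_Xc_3(V^\vee)=\int_Xc_3(V).
\]
Maps $S^5\to\CC^3\setminus0$ are classified up to homotopy by their degree. We
can therefore alter $\theta$ in small coordinate balls, without creating zeros,
so that near each zero it equals $\theta_+$ or $\theta_-$. Proposition \ref{loc}
then gives
\[
\DT_{X,0}(q)=A_-^{k_-}A_+^{k_+}.
\]
In a ball where $\theta$ does not vanish we can also create a cancelling pair of
zeros, one of each type. Hence the same series equals $A_-^{k_-+1}A_+^{k_++1}$.
All these series are invertible, so $A_+A_-=1$ and
$\DT_{X,0}(q)=A_-^{k_--k_+}$. Now apply Proposition \ref{model}.
\end{proof}

Proposition \ref{loc} is proved in Sections \ref{s1}--\ref{s3}. The method comes
from the cosection localization of Kiem and Li \cite{KL}, in its original
topological form \cite{KL0}. The closest earlier work is that of Chang
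\cite[Section 4]{Ch}, who showed that a global holomorphic two-form on a
threefold gives a cosection of the Donaldson--Thomas obstruction sheaf. A
threefold need not carry any such form. The point that appears to be new is that
for finite subschemes none is required: two-forms defined near the subscheme are
enough, and a merely continuous field $\theta$ singles out a half-space of them
in which every form gives a nonzero cosection. The local description of the
obstruction sheaf in Section \ref{s1}, and the idea of computing the virtual
degree from a section of that sheaf, are from \cite{Li}; we derive what we need
of both.

Proposition \ref{model} is proved in Section \ref{s4}, as a signed count of
monomial ideals. The two lemmas there are known, from \cite{BF2} and
\cite{MNOP1}, and short proofs are included.

\subsection{Terminology}

Threefolds are complex manifolds of dimension three, Hausdorff and second
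countable, and possibly noncompact or disconnected. We use the classical
topology, and $H^{BM}_*$ is Borel--Moore homology. For $Z\in U\hn$ we write $I$
for its ideal sheaf and $m_x$ for its length at $x$. The Hilbert--Chow map
$Z\mapsto\sum m_x\,x$ to the symmetric product is continuous and proper. A
subscript $Z$ denotes the fiber at $Z$ of a bundle or a coherent sheaf on $U\hn$.

\section{Obstruction sheaves and two-forms}\label{s1}

This section recalls the data from which the invariants are defined, and shows
that two-forms annihilate the obstruction cone.

\subsection{The obstruction sheaf and its cone}\label{s11}

Let $\cZ\subset U\times U\hn$ be the universal subscheme, $\cI$ its ideal sheaf,
and $\pi$ the projection to $U\hn$. For projective $U$, the perfect obstruction
theory of \cite{Th,MNOP1} is carried by $R\pi_*R\shom(\cI,\cI)_0$. The traceless
complex $R\shom(\cI,\cI)_0$ is acyclic off $\cZ$, and $\cZ$ is finite over
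$U\hn$. So the obstruction sheaf and its fibers are
\begin{equation}\label{ob}
\Ob=\pi_*\ext^2(\cI,\cI),\qquad
\Ob_Z=\bigoplus_{x\in Z}\Ext^2_{\cO_x}(I_x,I_x).
\end{equation}
Obstruction classes commute with passage to stalks. Under \eqref{ob}, the
obstruction to extending a deformation of $I$ over an Artin ring is therefore the
collection of the obstructions for the modules $I_x$.

These descriptions involve only a neighborhood of $Z$. They make sense for every
threefold $U$ and are preserved by open embeddings. Every finite subset of $U$
has a neighborhood that embeds in $\CC^3$, so locally we are always in the
algebraic situation. If $U=U_1\sqcup U_2$, then
\begin{equation}\label{union}
U\hn=\coprod_{n_1+n_2=n}U_1^{[n_1]}\times U_2^{[n_2]},
\end{equation}
and on each piece both $\Ob$ and the obstruction classes are direct sums.

We use the following standard facts about a perfect obstruction theory of virtual
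dimension zero; see \cite{BF1,LT} and \cite[Section 2]{Be}, and for (C3) also
\cite[Section 2]{CL}.
\begin{itemize}
\item[(C1)] There are subsets $\fc_Z\subset\Ob_Z$ with the following property.
For every surjection $p\colon E\to\Ob$ from a holomorphic vector bundle on an
open set, $C_p=\bigcup_Zp_Z^{-1}(\fc_Z)$ is a closed analytic cone in $E$ of pure
dimension $\rk E$. It supports a cycle $[C_p]$, and
$[C_{p\varphi}]=\varphi^*[C_p]$ for every surjection $\varphi\colon E'\to E$ of
holomorphic bundles.
\item[(C2)] Locally the space is the zero scheme of a holomorphic map
$s\colon N\to\CC^r$ on a manifold $N$, in such a way that $\Ob$ is the cokernel
of $ds$ and the cone for the quotient map $\cO^r\to\Ob$ is the normal cone.
\item[(C3)] The cycles $[C_p]$ are determined by the sheaf $\Ob$ and the
obstruction classes over Artin rings. For the direct sum obstruction theory on a
product, they are the product cycles.
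\end{itemize}
By (C3) the cones of the algebraic charts agree on overlaps. So they exist on
every $U\hn$, are preserved by open embeddings, and are products on the pieces
of \eqref{union}.

For projective $X$ the virtual cycle is $0^!_E[C_p]$, for any global $p$. For
arbitrary compact $X$, its degree is defined in \cite[Section 7]{Li} by counting
the intersections of the cone with a continuous section of $\Ob$ that is smooth
and transverse to the cone along the strata of a stratification. Section
\ref{s2} treats both definitions at once.

\subsection{The pairing with two-forms}

The sequence $0\to\cI\to\cO\to\cO_\cZ\to0$ identifies $\ext^2(\cI,\cI)$ with
$\ext^3(\cO_\cZ,\cI)$. Serre duality for sheaves of finite support then gives
\begin{equation}\label{serre}
\Ob_Z^\vee=\Ext^3(\cO_Z,I)^\vee=\Hom(I,\cO_Z\otimes K_U).
\end{equation}
Let $V\hn=\pi_*(V|_\cZ)$ be the vector bundle on $U\hn$ with fibers $H^0(V|_Z)$.
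An element $v\in V\hn_Z$ differentiates functions, and so defines an
$\cO_U$-linear map
\[
I\longrightarrow\cO_Z\otimes K_U,\qquad f\longmapsto v(df).
\]
This construction works in families, as do the Yoneda product and the trace that
define \eqref{serre}. We obtain a holomorphic pairing
\[
\pair{\ }{\ }\colon V\hn\otimes\Ob\longrightarrow\cO_{U\hn}.
\]
It is preserved by open embeddings, and on each piece of \eqref{union} it is the
sum of the pairings of the two factors.

\begin{lemm}\label{key}
Let $v\in V\hn_Z$.
\begin{enumerate}
\item The linear form $\pair v\cdot$ vanishes on $\fc_Z$.
\item If it vanishes on all of $\Ob_Z$, then $v(x)=0$ at every point $x\in Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) This is the cone reduction of \cite[Section 4]{KL}, and we recall the reason.
Extend $v$ to a holomorphic section near $Z$ and work in a chart (C2). The
composite $\cO^r\to\Ob\to\cO$ defined by $v$ extends to a holomorphic row vector
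$\sigma$ on $N$ with $\sigma\cdot ds\equiv0$ modulo the ideal $(s)$. Hence
$g=\sigma\cdot s$ satisfies $dg\equiv0$ modulo $(s)$.

Each point of the exceptional divisor of the blowup of $(s)$ is the limit of a
holomorphic arc in its complement. So each nonzero vector of the normal cone at
$Z$ is proportional to a vector $w$ such that
\[
s(\gamma(t))=w\,t^k+O(t^{k+1}),\qquad k\ge1,
\]
for some arc $\gamma$ in $N$ with $\gamma(0)=Z$. Then $(g\circ\gamma)'=O(t^k)$,
so the coefficient of $t^k$ in $g\circ\gamma$ is zero. That coefficient is
$\sigma(Z)\cdot w$.

(2) Trivialize $K_U$ near $x$ and extend $v$ to a germ of vector field. By
\eqref{serre}, the hypothesis says that this derivation preserves $I_x$. Let $f$
be a germ with $f(x)=0$, and choose $k$ with $f^k\in I_x$. Then
$v^k(f^k)\in I_x$, so its value $k!\,(vf)(x)^k$ at $x$ is zero. As $f$ was
arbitrary, $v(x)=0$.
\end{proof}

\section{Virtual degrees via continuous sections}\label{s2}

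Here we define the intersection number of a continuous section of $\Ob$ with the
cone. When $\Ob$ is a quotient of a global holomorphic bundle, as it is for
projective $X$, this is the usual intersection number in that bundle. To cover
nonalgebraic threefolds we allow topological bundles as well.

\subsection{Presentations}

Let $F$ be a topological complex vector bundle on an open subset of $U\hn$. Call
a family of linear maps $p_Z\colon F_Z\to\Ob_Z$ \emph{continuous} if locally
$p=p_0\varphi$, where $p_0\colon E\to\Ob$ is a holomorphic surjection and
$\varphi\colon F\to E$ is a continuous bundle map. Any $p_0$ may be used, because
holomorphic surjections locally factor through one another. Taking for $F$ the
trivial line bundle defines continuous sections of $\Ob$.

A \emph{presentation} is a continuous $p$ for which every $p_Z$ is onto.
Presentations exist near any compact set: take finitely many local surjections
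$p_i\colon\cO^{r_i}\to\Ob$ and cutoff functions $\rho_i$, and form
$\sum\rho_ip_i$ on the trivial bundle of rank $\sum r_i$.

Near a given $Z$, Nakayama's lemma provides a $p_0$ that is \emph{minimal},
meaning bijective on the fibers at $Z$. If $p=p_0\varphi$ is a presentation, then
$\varphi_Z$ is determined by $p$, and $\varphi$ is onto near $Z$. It follows that
every continuous map to $\Ob$ lifts through $p$ locally, and hence globally by a
partition of unity.

\begin{lemm}
For a presentation $p\colon F\to\Ob$ of rank $r$, the closed set
$C_p=\bigcup_Zp_Z^{-1}(\fc_Z)$ carries a unique class
$[C_p]\in H^{BM}_{2r}(C_p)$ that restricts to $\varphi^*[C_{p_0}]$ for every
local factorization $p=p_0\varphi$ with $\varphi$ onto.
\end{lemm}

\begin{proof}
Such a factorization exhibits $C_p$ locally as a vector bundle over $C_{p_0}$.
Thus $C_p$ is locally homeomorphic to an analytic space of dimension $r$, and its
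Borel--Moore classes of top degree $2r$ form a sheaf. So it is enough to compare
two factorizations near a point $Z$. By (C1) we may assume that they have the form
$p_0\varphi$ and $p_0\varphi'$, with the same $p_0$ minimal at $Z$. Then
$\varphi_Z=\varphi'_Z$. Near $Z$ the maps $(1-t)\varphi+t\varphi'$, $0\le t\le1$,
are therefore surjective lifts of $p$, and they make $C_p\times[0,1]$ a vector
bundle over $C_{p_0}\times[0,1]$. Hence the two classes agree near $Z$.
\end{proof}

\subsection{The index of a section}

For a continuous section $\xi$ of $\Ob$ over an open subset of $U\hn$, consider
the closed set
\[
D(\xi)=\{Z\mid\xi(Z)\in\fc_Z\}.
\]

\begin{defi}
Suppose that $D(\xi)$ is compact. Choose a presentation $p\colon F\to\Ob$ near
$D(\xi)$, and a lift $\tilde\xi$ of $\xi$ to $F$. The \emph{index}
$\ind\xi\in\ZZ$ is the intersection number of $[C_p]$ with the graph of
$\tilde\xi$. That is, we pull back the Thom class of $F$ along the map
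$C_p\to F$ that subtracts $\tilde\xi$, and evaluate the resulting compactly
supported class on $[C_p]$.
\end{defi}

\begin{lemm}\label{index}
\begin{enumerate}
\item The index depends only on the restriction of $\xi$ to a neighborhood of
$D(\xi)$.
\item If the sets $D((1-t)\xi_0+t\xi_1)$, $0\le t\le1$, lie in one compact set,
then $\ind\xi_0=\ind\xi_1$.
\item On a piece of \eqref{union}, $\ind(\xi_1\oplus\xi_2)=\ind\xi_1\cdot\ind\xi_2$
whenever the right side is defined.
\item If $X$ is compact, every continuous section of $\Ob$ over $X\hn$ has index
$\deg[X\hn]\vir$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a fixed $p$, excision and homotopy invariance of cohomology give locality,
independence of the lift, and (2). Let $p'\colon F'\to\Ob$ be another
presentation, and lift it to $\psi\colon F'\to F$. The automorphism
$(f,f')\mapsto(f+\psi f',f')$ of $F\oplus F'$ fixes $(\tilde\xi,0)$ and carries
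$[C_{p+p'}]$ to the pullback of $[C_p]$ under the projection to $F$. By the Thom
isomorphism for $F'$, the presentations $p+p'$ and $p$ give the same number. By
symmetry so does $p'$, which proves (1). Part (3) holds because the cone and the
Thom class are both products.

For compact $X$, all sections have the same index by (2). For projective $X$ the
index of the zero section is $\deg0_E^![C_p]$, since the Gysin map is cap product
with the Thom class \cite[Section 19.2]{Fu}. For general $X$, the count that
defines $\deg[X\hn]\vir$ is the sum of the local intersection numbers of a
transverse section with the cone, which is the index of that section.
\end{proof}

\section{Localization at the zeros of a field}\label{s3}

We now use a field $\theta$ on $U$ to push sections of $\Ob$ off the cone. Define
a linear form on each fiber $V\hn_Z$ by
\[
\theta\hn(v)=\sum_{x\in Z}m_x\,\theta(v(x)).
\]
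Near a given $Z$, the bundle $V\hn$ has a frame coming from holomorphic sections
of $V$ defined around the support of $Z$. On these sections $\theta\hn$ is
continuous, because the Hilbert--Chow map is. So $\theta\hn$ is a continuous
section of the dual of $V\hn$. Its zero set
\[
S_\theta=\{Z\in U\hn\mid\theta(x)=0\text{ for all }x\in Z\}
\]
is compact, because the Hilbert--Chow map is proper.

By Lemma \ref{key}(2), $\theta\hn$ vanishes on the kernel of
$V\hn_Z\to\Ob_Z^\vee$. Hence for each $Z$ there is a vector $\eta_Z\in\Ob_Z$ with
\begin{equation}\label{eta}
\pair v{\eta_Z}=\theta\hn(v)\qquad\text{for all }v\in V\hn_Z .
\end{equation}
We do not need $\eta_Z$ to depend continuously on $Z$.

\begin{defi}
A continuous section $\xi$ of $\Ob$ over $U\hn$ is \emph{adapted} to $\theta$ if
there is a continuous section $v$ of $V\hn$ such that the two functions
\[
\re\theta\hn(v)\qquad\text{and}\qquad\re\pair v\xi
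\]
are nonnegative everywhere and positive outside $S_\theta$.
\end{defi}

By Lemma \ref{key}(1), an adapted section has $D(\xi)\subset S_\theta$. Its index
is therefore defined.

\begin{lemm}\label{adapted}
Adapted sections exist, and all of them have the same index.
\end{lemm}

\begin{proof}
Choose a Hermitian metric on $V\hn$ and let $v$ be the metric dual of
$\theta\hn$, so that $\theta\hn(v)=|v|^2$. By \eqref{eta}, the form
$\pair v\cdot$ is nonzero outside $S_\theta$. Given a local surjection
$p\colon E\to\Ob$ and a Hermitian metric on $E$, let $\tilde\xi$ be the metric
dual of the form $\pair v{p(\cdot)}$. Then
\begin{equation}\label{square}
\pair v{p(\tilde\xi)}=|\tilde\xi|^2,
\end{equation}
which is positive outside $S_\theta$. Patching the local sections $p(\tilde\xi)$
by a partition of unity gives an adapted section.

Now let $\xi_0$ and $\xi_1$ be adapted, with associated sections $v_0$ and $v_1$.
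For $Z\notin S_\theta$, equation \eqref{eta} shows that
$\re\pair{v_i}{\eta_Z}>0$ for both $i=0$ and $i=1$. These inequalities persist
near $Z$ for any local section through $\eta_Z$, and they are convex conditions.
A partition of unity thus gives a section on $U\hn\setminus S_\theta$ that
satisfies both. Multiply it by a continuous function that is $0$ near $S_\theta$
and $1$ outside a compact set $S'\supset S_\theta$, and call the resulting global
section $\xi$. Outside $S'$ we have
\[
\re\pair{v_i}{(1-t)\xi_i+t\xi}>0\qquad(i=0,1;\ 0\le t\le1).
\]
By Lemma \ref{key}(1) these sections miss the cone outside $S'$. Lemma
\ref{index}(2) gives $\ind\xi_0=\ind\xi=\ind\xi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Let the coefficient of $q^n$ in $\DT(U,\theta)$ be the index of an adapted section
on $U\hn$. For $n=0$ it is $1$. Property (1) is Lemma \ref{index}(4). In (2), the
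open set $(U')\hn$ contains $S_\theta$ and an adapted section restricts to an
adapted section, so Lemma \ref{index}(1) applies.

For (3), take a piece $U_1^{[n_1]}\times U_2^{[n_2]}$ of \eqref{union}. It meets
$S_\theta$ in $S_{\theta_1}\times S_{\theta_2}$. Let $\xi_i$ be adapted on the
$i$th factor, with associated section $v_i$. For $v_1\oplus v_2$ and
$\xi_1\oplus\xi_2$, each of the two functions in the definition is a sum of two
nonnegative terms, and outside $S_{\theta_1}\times S_{\theta_2}$ at least one term
is positive. So $\xi_1\oplus\xi_2$ is adapted. Apply Lemma \ref{index}(3) and sum
over the pieces.
\end{proof}

\section{The case of affine space}\label{s4}

It remains to prove Proposition \ref{model}. Put $H=(\CC^3)\hn$ and
$R=\CC[x,y,z]$. The tangent space of $H$ at $Z$ is $T_Z=\Hom_R(I,R/I)$. The field
$\theta_-$ is the dual, for the standard metric, of the holomorphic section
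\[
\omega=\delta\otimes dx\wedge dy\wedge dz,\qquad
\delta=a_1x\partial_x+a_2y\partial_y+a_3z\partial_z,
\]
of $V$. The torus $\TT=\{t\in(\CC^*)^3\mid t_1t_2t_3=1\}$ preserves $\omega$.

\subsection{Monomial ideals}

The first lemma is essentially that of Behrend and Fantechi \cite[Section 4]{BF2}.

\begin{lemm}\label{fixed}
For $Z\in H$ the following are equivalent: $\delta(I)\subset I$; the ideal $I$ is
$\TT$-invariant; the ideal $I$ is monomial. When they hold, $T_Z$ has no nonzero
$\TT$-invariant vector.
\end{lemm}

\begin{proof}
The only integer relations among the $a_i$ are the multiples of $a_1+a_2+a_3=0$.
So the eigenspaces of $\delta$ on $R$ are the weight spaces of $\TT$, and the
first two conditions are equivalent. If they hold, then $Z$ is supported at the
origin and $I$ is spanned by weight vectors. A nonzero weight vector has the form
$m\cdot u(xyz)$, with $m$ a monomial and $u$ a polynomial with $u(0)\ne0$. Since
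$u(xyz)$ is invertible modulo $I$, such a vector lies in $I$ only if $m$ does. So
$I$ is monomial. The converse is clear.

An invariant vector of $T_Z$ is a sum of homomorphisms $\phi$ of multidegree
$(k,k,k)$, $k\in\ZZ$. Such a $\phi$ sends a monomial $m\in I$ to a multiple of
$m(xyz)^k$, so it is zero if $k\ge0$. Suppose that $k<0$ and $\phi\ne0$. Among the
finitely many monomials $m\in I$ with $\phi(m)\ne0$, take one that maximizes
$\deg_ym-\deg_xm$. It is divisible by $x$. If $m/x$ were in $I$, maximality would
give $\phi(m)=x\phi(m/x)=0$. So $m/x$ is not in $I$, and neither is its divisor
$ym(xyz)^k$. Thus $\phi(ym)=y\phi(m)\ne0$, which contradicts maximality.
\end{proof}

The second lemma goes back to the sign computation of \cite{MNOP1}; see
\cite{RS} for a related duality argument for graded ideals.

\begin{lemm}\label{parity}
If $I$ is monomial, then $\dim T_Z\equiv n\pmod2$.
\end{lemm}

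\begin{proof}
View $Z$ inside $\PP^3$, and let $\chi(\cdot,\cdot)=\sum(-1)^i\Ext^i(\cdot,\cdot)$.
The traceless groups $\Ext^i(I,I)_0$ are $T_Z$ for $i=1$, $\Ob_Z$ for $i=2$, and
zero otherwise. As virtual representations of $(\CC^*)^3$, therefore,
\[
T_Z-\Ob_Z=\chi(\cO,\cO)-\chi(I,I)
=\chi(\cO,\cO_Z)+\chi(\cO_Z,\cO)-\chi(\cO_Z,\cO_Z).
\]
We take the trace of the involution $\iota=(-1,-1,-1)$. It negates
$dx\wedge dy\wedge dz$, so by \eqref{serre} the left side has trace
$2\tr(\iota|T_Z)$.

Let $\cO_0$ be the structure sheaf of the origin. Then $\chi(\cO,\cO_0)=\CC$,
$\chi(\cO_0,\cO)=-\Lambda^3\CC^3$ and
$\chi(\cO_0,\cO_0)=\sum(-1)^i\Lambda^i\CC^3$, with traces $1$, $1$ and $8$. The
sheaf $\cO_Z$ has a filtration whose quotients are $\cO_0$ twisted by the
characters of $R/I$. So if $\tau=\tr(\iota|R/I)$, the right side has trace
$\tau+\tau-8\tau^2$. Hence $\tr(\iota|T_Z)=\tau-4\tau^2$. The trace of an
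involution has the parity of the dimension, so
$\dim T_Z\equiv\tau\equiv n\pmod 2$.
\end{proof}

\subsection{The signed count}

\begin{proof}[Proof of Proposition \ref{model}]
Fix $n$, and let $P\subset H$ be the finite set of monomial ideals. By Lemma
\ref{fixed}, a general subgroup $\CC^*\subset\TT$ has fixed locus $P$ and has no
zero weight on $T_Z$ for $Z\in P$. It preserves $dx\wedge dy\wedge dz$, so
\eqref{serre} gives $\Ob_Z\cong T_Z^\vee$ as representations of $\CC^*$. The scheme
$H$ is an invariant open subset of $(\PP^3)\hn$. It therefore embeds
equivariantly in a smooth variety, its obstruction theory is equivariant, and
there is an equivariant algebraic surjection $p\colon E\to\Ob$. Give $E$ a
Hermitian metric invariant under $S^1\subset\CC^*$.

Restricting $\omega$ to subschemes gives an invariant section $v$ of $V\hn$ with
\[
\theta_-\hn(v)=\sum_{x\in Z}m_x|\omega(x)|^2 .
\]
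This is positive outside $S_{\theta_-}$. Let $\tilde\xi$ be the metric dual of
$\pair v{p(\cdot)}$. It is $S^1$-equivariant, and $\xi=p(\tilde\xi)$ is adapted to
$\theta_-$ by \eqref{eta} and \eqref{square}. The section $\tilde\xi$ vanishes
exactly where $\delta(I)\subset I$, that is, on $P$. By \eqref{square} and Lemma
\ref{key}(1), $D(\xi)\subset P$. Thus $\ind\xi=\sum_{Z\in P}\mu_Z$, where $\mu_Z$
is the index of $\xi$ on a small neighborhood of $Z$.

To find $\mu_Z$, intersect $[C_p]$ with the graph of $\tilde\xi$ using the
$S^1$-equivariant Thom class. The result lies in the degree zero equivariant
Borel--Moore homology of $P$, which is $\ZZ^P$. Forgetting the action shows that
it is $\sum\mu_Z[Z]$. Its image in the equivariant Borel--Moore homology of $H$ is
unchanged under the homotopy $t\tilde\xi$, $0\le t\le1$, and so equals the
equivariant virtual class $0_E^![C_p]$.

The fixed points are isolated, and neither $T_Z$ nor $\Ob_Z$ has a zero weight. In
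this situation the localization formula of Graber and Pandharipande \cite{GP},
which does not require properness, reads
\[
[H]\vir=\sum_{Z\in P}\frac{e(\Ob_Z)}{e(T_Z)}\,[Z].
\]
Here $e$ is the equivariant Euler class, coefficients are rational, and the
equivariant parameter is inverted. By the ordinary localization theorem, the
classes $[Z]$ then form a basis of the equivariant Borel--Moore homology of $H$.
Comparing coefficients and using Lemma \ref{parity},
\[
\mu_Z=\frac{e(T_Z^\vee)}{e(T_Z)}=(-1)^{\dim T_Z}=(-1)^n .
\]
Monomial ideals of colength $n$ correspond to plane partitions of $n$, whose
generating series is $M(q)$ by MacMahon's formula \cite[Section 7.20]{St}.
Therefore $\DT(\CC^3,\theta_-)=M(-q)$.
\end{proof}

Both propositions are now established, and with them Theorem \ref{main}.

\end{document}
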